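\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{quot}{Theorem}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\End}{\operatorname{End}}

\begin{document}
\title[Cohomology of uniform $p$-groups]{Cohomology of uniform $p$-groups from the associative law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Browder and Pakianathan computed the $\F$-cohomology and the Bockstein of the
groups in a uniform tower for $p\geq5$. They showed that one term $\eta$ of the
Bockstein is the obstruction both to lengthening the tower and to lifting its
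Lie algebra. We give a short proof of their theorem. The Bockstein is read off
from the associator of the Baker--Campbell--Hausdorff product of a bracket
which satisfies the Jacobi identity only modulo a power of $p$. The same
calculation identifies $\eta$ with the error in the Jacobi identity.
\end{abstract}

\maketitle

\section{Introduction and Motivation}

We fix a prime $p\geq5$ and begin with the definitions needed to state the
result.

\begin{defn}
Let $\Omega_1(G)$ be the subgroup of a finite $p$-group $G$ generated by the
elements of order $p$. If it lies in the center, $G$ is $p$-central.
\end{defn}

\begin{defn}
A surjection $\hat G\to G$ of $p$-central groups is a uniform extension if its
kernel is $\Omega_1(\hat G)$ and the $p$-power map
$$
\phi:\Omega_1(G)\to\Omega_1(\hat G),\qquad \phi(g)=\hat g^{\,p}
\quad(\hat g\text{ any lift of }g),
$$
is an isomorphism. A uniform tower is a sequence $G_N\to\dots\to G_1\to1$ in
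which $G_1$ is elementary abelian and each $G_{i+1}\to G_i$ is a uniform
extension.
\end{defn}

For example, the kernels of the reductions $GL_m(\Z/p^{i+1})\to GL_m(\F)$ form
a uniform tower. A group $G_k$ with $2\leq k<N$ has an associated Lie algebra
$\Log(G_k)$ over $\Z/p^{k-1}$. (Lie algebras over $\Z/p^r$ are understood to be
free of finite rank. The definition of $\Log$ is recalled in
section~\ref{sec: product}.) We will prove the following theorem of Browder and
Pakianathan \cite[Theorem 3.14]{BP}.

\begin{quot}[see theorem~\ref{thm: main}]
\label{thm: intro}
Suppose that $k\geq2$ and that $G_{k+1}\to G_k\to\dots\to G_1\to1$ is a uniform
tower. Write $[e_i,e_j]=\sum_t c_{ij}^te_t$ in any basis $e_1,\dots,e_n$ of
$\fL=\Log(G_2)$. There are classes $x_t$ of degree $1$ and $s_t$ of degree $2$
such that
$$
H^*(G_k;\F)=\wedge^*(x_1,\dots,x_n)\otimes\F[s_1,\dots,s_n],
$$
$$
\beta(x_t)=-\sum_{i<j}c_{ij}^tx_ix_j,\qquad
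\beta(s_t)=\sum_{i,j}c_{ij}^ts_ix_j+\eta_t.
$$
The $\eta_t\in\wedge^3(x_1,\dots,x_n)$ are the components of a cocycle, with
class $[\eta]\in H^3(\fL;ad)$, and the following are equivalent:
\begin{enumerate}
\item[(i)] $[\eta]=0$;
\item[(ii)] there is a uniform tower
$G'_{k+2}\to G'_{k+1}\to G_k\to\dots\to G_1\to1$;
\item[(iii)] $\Log(G_k)$ lifts to a Lie algebra over $\Z/p^k$.
\end{enumerate}
When these hold, the $s_t$ can be chosen so that every $\eta_t$ is zero.
\end{quot}

\noindent
(The ring structure was found independently by Weigel \cite{W1}; see \cite{MS}
for a generalization.)

The difficult parts are the formula for $\beta(s_t)$ and the equivalence with
(iii). In \cite{BP} the formula comes from a classification of the natural
representations of Lie algebras on themselves. This uses the Ado--Iwasawa
theorem, its extension to $\Z/p^k$, and a case by case study of small Lie
algebras, after which the Bockstein spectral sequence excludes the zero
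representation. The passage to $k>2$ and the equivalence with (iii) also use
Weigel's Exp-Log equivalence of categories \cite{W2}. Pakianathan and
Yal\c{c}\i n \cite{PY} later proved an analogue for $p=2$ and $k=2$ by means of
Steenrod operations in the Eilenberg--Moore spectral sequence.

We use none of these tools. We lift the bracket arbitrarily to the $p$-adic
integers and form the Baker--Campbell--Hausdorff product
$a\circ b=a+b+\frac p2[a,b]+\cdots$. If $J$ is the Jacobi form of the lift, then
$$
(a\circ b)\circ c-a\circ(b\circ c)\equiv\frac{p^2}{6}J(a,b,c)
\pmod{p^{k+2}}.
$$
Rewritten in terms of a factor set, this congruence is the formula for
$\beta(s_t)$, with $\eta=-J/p^{k-1}$ modulo $p$. The formula then shows, one
stage at a time, that every uniform tower arises from such a product, so no
correspondence between groups and Lie algebras has to be assumed. We also learn
that $[\eta]$ is the negative of the lifting obstruction of \cite{BP2}. In
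\cite{BP} these two classes are shown to vanish together.

Several ingredients are borrowed. The spectral sequence argument of
proposition~\ref{pro: ring} is the one in \cite{BP}, as is the device of
altering the $s_t$ by exterior classes. Varying the lift of a bracket is the
method of \cite{BP2}. The $p$-adic use of the Hausdorff series goes back to
Lazard \cite{Laz}. Associators of nonassociative extensions were interpreted as
$3$-cocycles by Eilenberg and MacLane \cite{EM}, and their relation to the
Jacobi form is familiar from the Akivis identity for local loops \cite{HS}.
Apart from standard group cohomology \cite{Ev}, the proof quotes only three
textbook facts, which are listed in section~\ref{sec: product}.

\section{Uniform towers}
\subsection{Some preliminaries}

All groups act trivially on coefficients, and $H^*(G)$ means $H^*(G;\F)$. Let
$V$ be an $\F$-vector space with basis $e_1,\dots,e_n$. A class
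$u=\sum u_t\otimes e_t$ in $H^*(G;V)=H^*(G)\otimes V$ has components $u_t$. We
write $\wedge^*(u)$ or $\F[u]$ for the exterior or polynomial algebra on these
components. For a bilinear map $\mu:V\times V\to V$ we put
$$
\mu(u,v)=\sum_{i,j}u_iv_j\otimes\mu(e_i,e_j),
$$
and likewise for trilinear maps. If $x$ has degree $1$ and $\mu$ is an
alternating $r$-form with $r=2$ or $3$, then
\begin{equation}
\label{eq: alt}
\frac1{r!}\,\mu(x,\dots,x)=\sum_{i_1<\dots<i_r}x_{i_1}\cdots x_{i_r}\otimes
\mu(e_{i_1},\dots,e_{i_r}).
\end{equation}

We use inhomogeneous cochains. The Bockstein of a cocycle is represented by
$\delta f/p$ modulo $p$, where $f$ is any lift of the cocycle to $p$-adic
coefficients. A central extension $\hat G$ of $G$ by $V$ is determined up to
equivalence by the class in $H^2(G;V)$ of its factor set $f$, defined by
$\hat g\hat h=f(g,h)\widehat{gh}$. This class inflates to zero on $\hat G$.

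Let $y\in H^1(V;V)$ be the identity map. Since
$H^*(V)=\wedge^*(y)\otimes\F[\beta y]$, a class in $H^2(V;V)$ is uniquely of the
form $A\beta y+\lambda$ with $A\in\End(V)$ and $\lambda\in\wedge^2(y)\otimes V$.
The map $A$ is the $p$-power map of the corresponding extension. To see this,
restrict to a subgroup $\Z/p$ of $V$. There $\lambda$ vanishes, and the
Bockstein of the identity character is the class of the extension $\Z/p^2$.

\subsection{The $\F$-cohomology of a group in a uniform tower}

Given a uniform tower $G_k\to\dots\to G_1\to1$, put $V=G_1$ and identify each
$\Omega_1(G_i)$ with $V$ by means of the maps $\phi$. For every $i$, the
projection $G_i\to G_1$ is a class in $H^1(G_i;V)$, which we call $x$. We
identify the kernel of any uniform extension of $G_k$ with $V$ in the same way.
Its $p$-power map is then the identity, so its class $s\in H^2(G_k;V)$ satisfies
\begin{equation}
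\label{eq: res}
s|_V\in\beta y+\wedge^2(y)\otimes V.
\end{equation}

\begin{pro}
\label{pro: ring}
Let $k\geq1$ and let $s$ be the class of a uniform extension of $G_k$. Then
$H^*(G_k)=\wedge^*(x)\otimes\F[s]$. The class of any other uniform extension of
$G_k$ lies in $s+\wedge^2(x)\otimes V$.
\end{pro}

\begin{proof}
Put $\bar s=s|_V$. By \eqref{eq: res} we have
$H^*(V)=\wedge^*(y)\otimes\F[\bar s]$, which is the first assertion for $k=1$.
For $k>1$ let $r$ be the class of $G_k\to G_{k-1}$. By induction, the
Lyndon--Hochschild--Serre spectral sequence of this extension has
$$
E_2=\wedge^*(x)\otimes\F[r]\otimes\wedge^*(y)\otimes\F[\bar s],
\qquad d_2(y_t)=\pm r_t.
$$
The $x_t$ and $r_t$ come from the base and the $\bar s_t$ are restricted from
$G_k$, so all of them are permanent cycles. The Koszul complex
$\F[r]\otimes\wedge^*(y)$ has cohomology $\F$, and therefore
$E_3=\wedge^*(x)\otimes\F[\bar s]=E_\infty$. Hence the natural algebra map
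$\wedge^*(x)\otimes\F[s]\to H^*(G_k)$ is an isomorphism.

The class of another uniform extension can now be written $As+\lambda$ with
$A\in\End(V)$ and $\lambda\in\wedge^2(x)\otimes V$. As both classes satisfy
\eqref{eq: res}, $A$ is the identity.
\end{proof}

\section{Bracket algebras and their groups}
\subsection{The Hausdorff product}
\label{sec: product}

By a bracket algebra we mean a free module $M$ of finite rank over the $p$-adic
integers $\Z_p$, with an alternating bilinear map
$[\cdot,\cdot]:M\times M\to M$. Its Jacobi form is the alternating $3$-form
$$
J(a,b,c)=[[a,b],c]+[[b,c],a]+[[c,a],b].
$$
We say that $M$ is \emph{Lie modulo $p^r$} if $J$ takes values in $p^rM$. For
$r=0$ this is no condition.

Let $H(a,b)=\log(e^ae^b)=\sum_{m\geq1}H_m(a,b)$ be the Hausdorff series, with
$H_m$ homogeneous of degree $m$. We need the following facts
\cite[Chapter II, \S\S2, 6, 8]{Bou}.
\begin{enumerate}
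\item[(H1)] A free Lie algebra over $\Z_p$ is free as a $\Z_p$-module.
\item[(H2)] $H(H(a,b),c)=H(a,H(b,c))$ as Lie series over $\mathbb{Q}$.
\item[(H3)] $H_m$ is a rational combination of bracket monomials of degree $m$
whose coefficients have $p$-adic valuation at least $-(m-1)/(p-1)$.
\end{enumerate}
Fix expressions as in (H3), taking the usual ones for $m\leq3$. On any bracket
algebra $M$ define
\begin{align*}
a\circ b&=\sum_{m\geq1}p^{m-1}H_m(a,b)\\
&=a+b+\frac p2[a,b]+\frac{p^2}{12}\bigl([a,[a,b]]+[b,[b,a]]\bigr)+\cdots.
\end{align*}
Because $p\geq5$, the coefficients in degree $m$ have valuation at least
$\frac34(m-1)$. So the series converges, and its coefficients in degrees
$m\geq3$ are divisible by $p^2$. It follows that for $k\geq1$,
\begin{equation}
\label{eq: shift}
\begin{split}
(a+p^ku)\circ(b+p^kv)\equiv{}&a\circ b+p^k(u+v)\\
&+\frac{p^{k+1}}2\bigl([u,b]+[a,v]\bigr)\pmod{p^{k+2}}.
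\end{split}
\end{equation}
In particular $\circ$ descends to $M/p^kM$. We write $M_k$ for $M/p^kM$ with
this product, which depends only on the bracket modulo $p^{k-1}$.

\begin{lem}
\label{lem: assoc}
If $k\geq1$ and $M$ is Lie modulo $p^{k-1}$, then
$$
(a\circ b)\circ c-a\circ(b\circ c)\equiv\frac{p^2}6J(a,b,c)\pmod{p^{k+2}}.
$$
\end{lem}

\begin{proof}
Expand the left side formally in bracket monomials. When monomials are
substituted for the letters of a monomial, the numbers (degree $-\,1$) add. So
the part of degree $m$ is $p^{\nu}R_m$, where $\nu=\lceil\frac34(m-1)\rceil$ and
$R_m$ is a $\Z_p$-combination of monomials. By (H2), $R_m$ vanishes in the free
Lie algebra over $\mathbb{Q}_p$, and by (H1) it already vanishes over $\Z_p$.
Hence it vanishes on the Lie algebra $M/p^{k-1}M$. For $m\geq4$ we have
$\nu\geq3$, so these parts are zero modulo $p^{k+2}$.

The terms of degrees $1$ and $2$ cancel. The part of degree $3$ is $p^2$ times
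$$
\tfrac14[[a,b],c]-\tfrac14[a,[b,c]]
+\tfrac1{12}\bigl([a,[b,c]]+[b,[a,c]]-[b,[c,a]]-[c,[b,a]]\bigr),
$$
and this equals $\frac16J(a,b,c)$ by antisymmetry.
\end{proof}

Suppose that $M$ is Lie modulo $p^{k-1}$. By the lemma, $M_i$ is associative for
$i\leq k+1$. On multiples of a single element $\circ$ agrees with $+$, so $M_i$
is a group in which the $m$th power of $a$ is $ma$. Thus
$\Omega_1(M_i)=p^{i-1}M/p^iM$. This subgroup is central, since
$a\circ b\equiv a+b$ modulo $p^i$ when $a$ or $b$ lies in $p^{i-1}M$. The maps
$\phi$ are multiplication by $p$. We conclude that
$$
M_{k+1}\to M_k\to\dots\to M_1\to1
$$
is a uniform tower. Here $V=M/pM$, which inherits a bracket from $M$, and
$v\in V$ is identified with $p^{i-1}v\in\Omega_1(M_i)$.

\begin{defn}
Let $\fK$ be a Lie algebra over $\Z/p^{k-1}$, where $k\geq2$. Lift its structure
constants to write $\fK=M/p^{k-1}M$ for a bracket algebra $M$. The group
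$\Exp(\fK)=M_k$ is independent of the lift. We write $\fK=\Log(G)$ if
$G\cong\Exp(\fK)$.
\end{defn}

This is the $\Log$ of \cite{BP}. There one passes from $G$ to the Lie ring of
which it is the Hausdorff group, namely $M/p^kM$ with bracket $p[\cdot,\cdot]$,
and then divides the bracket by $p$. (In $M_2$ the commutator of $a$ and $b$ is
$p[a,b]$. The bracket of \cite[\S2.1]{BP} has an extra factor $\frac12$, which
is immaterial since rescaling a bracket by a unit gives an isomorphic algebra.)
The existence and uniqueness of $\Log(G_k)$ are known from \cite{W2,BP}, but we
will obtain both along the way.

\subsection{A formula for the Bockstein}

\begin{pro}
\label{pro: bock}
Let $k\geq1$ and let $M$ be Lie modulo $p^{k-1}$. Let $s$ be the class of
$M_{k+1}\to M_k$, and let $\bar J$ be the $3$-form on $V$ induced by
$J/p^{k-1}$. Then in $H^*(M_k;V)$,
$$
\beta s=[s,x]+\eta,\qquad\text{where }\ \eta=-\tfrac16\bar J(x,x,x).
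$$
If $k\geq2$, then also $\beta x=-\frac12[x,x]$.
\end{pro}

\begin{proof}
Choose a lift $\hat g\in M$ of each $g\in M_k$, and define
$f:M_k\times M_k\to M$ by
\begin{equation}
\label{eq: factor}
\hat g\circ\hat h=\widehat{gh}+p^kf(g,h).
\end{equation}
Modulo $p$, the cochain $g\mapsto\hat g$ is $x$, and $f$ is a factor set
representing $s$. By \eqref{eq: shift} we have, modulo $p^{k+2}$,
\begin{align*}
(\hat g\circ\hat h)\circ\hat l&\equiv\widehat{ghl}
+p^k\bigl(f(gh,l)+f(g,h)\bigr)+\frac{p^{k+1}}2[f(g,h),\hat l\,],\\
\hat g\circ(\hat h\circ\hat l)&\equiv\widehat{ghl}
+p^k\bigl(f(g,hl)+f(h,l)\bigr)+\frac{p^{k+1}}2[\hat g,f(h,l)].
\end{align*}
Subtract, apply lemma~\ref{lem: assoc}, and divide by $p^{k+1}$. Since
$\delta f(g,h,l)=f(h,l)-f(gh,l)+f(g,hl)-f(g,h)$, the result is
$$
\frac{\delta f(g,h,l)}p\equiv\frac12[f(g,h),\hat l\,]-\frac12[\hat g,f(h,l)]
-\frac{J(\hat g,\hat h,\hat l)}{6p^{k-1}}\pmod p.
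$$
In cohomology this reads $\beta s=\frac12[s,x]-\frac12[x,s]+\eta$. As $s$ has
even degree, $[x,s]=-[s,x]$, and the first formula follows.

For the second, take $k=1$ in \eqref{eq: factor}. Then
$f(g,h)\equiv(\hat g+\hat h-\widehat{gh})/p+\frac12[\hat g,\hat h]$ modulo $p$,
so the class of $M_2\to M_1$ is $\beta x+\frac12[x,x]$. It inflates to zero on
$M_2$, and hence on all higher stages.
\end{proof}

\subsection{Lifting uniform towers}

Keep the notation of proposition~\ref{pro: bock}. A \emph{modification} of $M$
(at level $k$) is a bracket algebra $M'$ on the same module whose bracket agrees
with that of $M$ modulo $p^{k-1}$. It is again Lie modulo $p^{k-1}$, and
$M'_k=M_k$. We denote its classes by $s'$ and $\eta'$.

\begin{pro}
\label{pro: lift}
Let $k\geq1$ and let $M$ be Lie modulo $p^{k-1}$.
\begin{enumerate}
\item[(a)] As $M'$ runs through the modifications of $M$, the class $s'$ runs
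through $s+\wedge^2(x)\otimes V$, and $M'_{k+1}$ runs through all uniform
extensions of $M_k$, up to equivalence.
\item[(b)] The following are equivalent: $\eta=0$; $M$ is Lie modulo $p^k$;
$M_{k+1}$ has a uniform extension.
\end{enumerate}
\end{pro}

\begin{proof}
(a) The bracket of $M'$ is $[\cdot,\cdot]+p^{k-1}\mu$, where $\mu$ is an
arbitrary alternating bilinear map. Its product is congruent to
$a\circ b+\frac12p^k\mu(a,b)$ modulo $p^{k+1}$. So \eqref{eq: factor} gives
\begin{equation}
\label{eq: modify}
s'=s+\tfrac12\mu(x,x),
\end{equation}
with $\mu$ read modulo $p$. By \eqref{eq: alt} these classes fill out
$s+\wedge^2(x)\otimes V$. By proposition~\ref{pro: ring} they therefore include
the class of every uniform extension.

(b) By proposition~\ref{pro: ring} the products $x_ix_jx_l$ with $i<j<l$ are
linearly independent in $H^*(M_k)$. So by \eqref{eq: alt}, $\eta=0$ exactly when
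$\bar J=0$, that is, when $M$ is Lie modulo $p^k$. In that case $M_{k+2}$ is a
uniform extension of $M_{k+1}$. Conversely, if $M_{k+1}$ has a uniform
extension, proposition~\ref{pro: ring} shows that inflation from $M_k$ to
$M_{k+1}$ is injective on $\wedge^*(x)$. It kills $s$, and so it kills
$\eta=\beta s-[s,x]$. Hence $\eta=0$.
\end{proof}

\begin{cor}
\label{cor: exist}
If $k\geq1$ and $G_{k+1}\to G_k\to\dots\to G_1\to1$ is a uniform tower, then
$G_k\cong M_k$ for a bracket algebra $M$ which is Lie modulo $p^{k-1}$.
\end{cor}

\begin{proof}
For $k=1$ any $M$ of the right rank will do. For $k>1$ we may assume by
induction that $G_{k-1}=M_{k-1}$, with $M$ Lie modulo $p^{k-2}$. Apply
proposition~\ref{pro: lift} at level $k-1$. By (a) we can modify $M$ so that
$G_k\cong M_k$. Since $G_k$ has a uniform extension, (b) shows that the modified
$M$ is Lie modulo $p^{k-1}$.
\end{proof}

\subsection{The class $[\eta]$}

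Now take a tower as in theorem~\ref{thm: intro}. By corollary~\ref{cor: exist},
$\Log(G_k)$ exists. Write it as $M/p^{k-1}M$ and identify $G_k$ with $M_k$.
Dividing repeatedly by $\Omega_1$ gives $G_2=M_2$, so $\fL$ is $V=M/pM$ with its
induced bracket. Theorem~\ref{thm: intro} is obtained from the following
statement by taking components in the given basis of $\fL$.

\begin{thm}
\label{thm: main}
Let $k\geq2$, let $M$ be Lie modulo $p^{k-1}$, and put $G_k=M_k$ and
$\fL=M/pM$. Then $H^*(G_k)=\wedge^*(x)\otimes\F[s]$, with
$$
\beta x=-\tfrac12[x,x],\qquad\beta s=[s,x]+\eta,\qquad
\eta=-\tfrac16\bar J(x,x,x).
$$
The element $\eta$ is a cocycle, with class $[\eta]\in H^3(\fL;ad)$, and
conditions {\rm(i)}, {\rm(ii)} and {\rm(iii)} of theorem~\ref{thm: intro} are
equivalent. When they hold, some modification of $M$ has $\eta'=0$.
\end{thm}

\begin{proof}
The ring and the Bockstein are given by propositions~\ref{pro: ring}
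and~\ref{pro: bock}. Define an operator on $H^*(G_k)\otimes\fL$ by
$Du=\beta u+[x,u]$. Since $\beta$ is a derivation with $\beta^2=0$, and $\fL$
satisfies the Jacobi identity,
$$
D^2u=[\beta x,u]+[x,[x,u]]=\bigl[\beta x+\tfrac12[x,x],\,u\bigr]=0.
$$
On $\wedge^*(x)\otimes\fL$ we have
$$
D(\omega\otimes v)=\beta\omega\otimes v+\sum_ix_i\omega\otimes[e_i,v],
\qquad\beta x_t=-\sum_{i<j}c_{ij}^tx_ix_j,
$$
so this subspace is the Chevalley--Eilenberg complex which computes
$H^*(\fL;ad)$. The formula for $\beta s$ says that $\eta=Ds$. Hence $D\eta=0$.

For a modification $M'$ we have $\eta'=Ds'=\eta+D(s'-s)$. By
proposition~\ref{pro: lift}(a), the $\eta'$ are therefore precisely the cocycles
in the class $[\eta]$. So (i) holds if and only if $\eta'=0$ for some $M'$. By
proposition~\ref{pro: lift}(b), this happens if and only if some $M'_{k+1}$ has
a uniform extension, which by part (a) is condition (ii). By (b) again, it
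happens if and only if some $M'$ is Lie modulo $p^k$. This is condition (iii),
since after lifting a basis and the structure constants, any lift of
$M/p^{k-1}M$ to $\Z/p^k$ has the form $M'/p^kM'$.
\end{proof}

By \eqref{eq: alt}, the alternating $3$-form on $\fL$ which corresponds to
$\eta$ is $-\bar J$. The class of $\bar J$ is the obstruction defined in
\cite{BP2}, which gives the comparison promised in the introduction.

\subsection{Uniqueness of $\Log$}

The proof above applies to every $\fK$ with $\Exp(\fK)\cong G_k$, so it does not
need $\fK$ to be unique. For completeness we check that it is.

\begin{pro}
If $M$ and $N$ are Lie modulo $p^{k-1}$, then every group isomorphism
$\theta:M_k\to N_k$ is linear and preserves the brackets modulo $p^{k-1}$.
\end{pro}

\begin{proof}
This is clear for $k=1$. For $k>1$, apply induction to the isomorphism
$M_{k-1}\to N_{k-1}$ induced by $\theta$, and lift that map to identify the
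modules $M$ and $N$. The brackets now differ by some $p^{k-2}\mu$, and $\theta$
induces the identity on $M_{k-1}$. It commutes with $\phi$, so it is also the
identity on $\Omega_1(M_k)$. Thus $\theta$ is an equivalence of extensions, and
\eqref{eq: modify} at level $k-1$ gives $\mu(x,x)=0$. By \eqref{eq: alt} and
proposition~\ref{pro: ring}, $\mu\equiv0$ modulo $p$. So the brackets agree
modulo $p^{k-1}$, and $N_k=M_k$. As a self-equivalence of a central extension,
$\theta$ has the form $a\mapsto a+p^{k-1}h(a)$ with $h\in H^1(M_k;V)$. By
proposition~\ref{pro: ring}, $h=Ax$ for some $A\in\End(V)$, so $\theta$ is
linear.
\end{proof}

\end{document}
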